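\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[1]{\langle\!\langle #1\rangle\!\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\supp}{supp}
\newcommand{\pf}{\noindent\textbf{Proof.} }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
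\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Locally perturbed periodic structures at all wave numbers]{Time-harmonic scattering by locally perturbed periodic structures at all wave numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-dimensional Helmholtz equation outside a locally perturbed periodic Lipschitz curve or row of obstacles, under the Dirichlet or Neumann condition and with a variable refractive index. We prove that such a structure never has bound states. We then give a radiation condition for every wave number, which allows modes at cut-off values and guided waves of zero group velocity. Outside a discrete set of wave numbers, determined by the periodic background alone, the problem is uniquely solvable for every local perturbation and the limiting absorption principle holds. On the discrete set we identify the only obstruction, a guided wave without energy flux which the defect does not scatter, and we show that it occurs.
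\end{abstract}

\maketitle

\section{Introduction}

A diffraction grating or a periodic row of scatterers with a localized defect is a basic model in optics and acoustics. If the structure is invariant in one direction, the field solves a Helmholtz equation in the plane, with the Dirichlet or Neumann condition on impenetrable boundaries. Such a structure is an open waveguide. Energy leaves the defect both by radiation and through guided waves, and a radiation condition has to account for both.

Kirsch and Lechleiter \cite{KL} derived such a condition for a periodic layer from the limiting absorption principle. Local perturbations of layers were treated in \cite{Fu,K22}. For impenetrable Lipschitz boundaries, Hu and Kirsch \cite{HK} proved well-posedness under four hypotheses:
\begin{itemize}
\item[(H1)] no cut-off value is a propagative wave number \cite[Assumption 2.2]{HK};
\item[(H2)] the group velocities of the guided modes do not vanish \cite[Assumption 2.3]{HK};
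\item[(H3)] the perturbed structure has no bound states \cite[Theorem 2.16]{HK};
\item[(H4)] two auxiliary problems, used to build a Dirichlet-to-Neumann map, have no eigenfunctions \cite[Assumption 3.6]{HK}.
\end{itemize}
The sequel \cite{HK2} retains (H1)--(H3), and bound states are also excluded by assumption in \cite{K22}. The geometric criterion for (H3) given in \cite{HK} rules out guided waves as well. Hypothesis (H1) fails at every wave number for a flat Neumann boundary. For an unperturbed layer on a flat boundary, Kirsch has recently studied a class of radiation conditions \cite{K25a} and the effect of non-evanescent modes \cite{K25b}. We know of no result which removes (H2) or (H3) for general locally perturbed periodic structures.

In this paper none of the four hypotheses is made. Our results, collected in Theorem \ref{main}, are the following.
\begin{itemize}
\item[(i)] \emph{Absence of bound states.} Hypothesis (H3) always holds.
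\item[(ii)] \emph{Well-posedness.} Hypothesis (H2) fails at most on a discrete set $\cZ$ of wave numbers. For $k\notin\cZ$ the problem is uniquely solvable for every local perturbation, without (H1) and (H4), and the solution is the limit of solutions with absorption.
\item[(iii)] \emph{The remaining wave numbers.} For every $k>0$ a Fredholm alternative holds with an explicitly described kernel, and the limiting absorption principle holds exactly when the corresponding kernel is trivial. The scattering problems for plane waves and guided waves are always solvable. If the refractive index is constant, one corner of irrational angle in the defect makes the kernel trivial for all $k>0$.
\end{itemize}
The exception in (ii) cannot be dropped: unconditional well-posedness for all $k$ is false, as the examples in Section \ref{s-ex} show.

The proof of (i) uses the principle that the propagating components of a bound state vanish and that analyticity transfers this to the evanescent ones. For stratified media it goes back to Weder \cite{W}; see also Hazard \cite{Ha} and \cite{ABFH}. In our case the continuation has to pass through the cut-off values of the quasi-periodic problems. For unperturbed Schr\"odinger operators periodic in some directions, absolute continuity was proved in \cite{FK}. The use of Jordan chains and of the flux form in radiation conditions is taken from the theory of closed waveguides \cite{NP,HS}. Our tool for (ii) and (iii) is a normal form of the quasi-periodic operator which is uniform in the absorption parameter, also at cut-off values.

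Section \ref{s-rc} contains the radiation condition, the main theorem and the proof of (i). Sections \ref{s-per} and \ref{s-pert} treat the periodic and the perturbed problem. Section \ref{s-lap} is devoted to limiting absorption and Section \ref{s-ex} to examples.

\section{Scattering by periodic structures with local perturbations: radiation condition and absence of bound states}\label{s-rc}

\subsection{Notations}
Let $D\subset\R^2$ be a connected open set, $2\pi$-periodic in $x_1$, whose boundary is locally Lipschitz (possibly empty) and bounded in the $x_2$-direction. Let $n\in L^\infty(D)$ be real and $2\pi$-periodic in $x_1$, with $\inf n>0$ and $n=1$ for large $|x_2|$. The perturbed data $\tilde D,\tilde n$ have the same properties except periodicity, and coincide with $D,n$ outside a compact set $K$. The setting of \cite{HK} is $n=\tilde n=1$.

Fix $H$ so large that $K$, $\partial D$ and $\supp(n-1)$ lie in $\{|x_2|<H-1\}$. We assume that $D$ contains the half-plane $x_2\ge H$. If $D$ also contains $x_2\le -H$, as for a row of obstacles, everything said about the upper half-plane applies to both. The Fourier index $\ell$ below then runs over two copies of $\Z$, and integrals in $\xi$ are summed over both sides. Put
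\[
W=D\cap\{|x_2|<H\},\qquad Q_\infty=D\cap\{0<x_1<2\pi\},\qquad Q=Q_\infty\cap W .
\]
Solutions and test functions are in $H^1$ on bounded subsets of the domain and have zero trace in the Dirichlet case. We write $Pu=f$ if
\[
a(u,v):=\int_D(\nabla u\cdot\nabla\bar v-k^2nu\bar v)\,dx=\langle f,v\rangle
\]
for all test functions $v$ of bounded support, and define $\tilde P$ likewise. A \emph{source} is an antilinear functional $f$ bounded by the $H^1$ norm over a compact subset of $\{|x_2|<H\}$. Since $H$ may be enlarged at the outset, this is no restriction. For smooth real $\chi$ we have $P(\chi u)=\chi Pu+[P,\chi]u$, where
\begin{equation}\label{comm}
\langle[P,\chi]u,v\rangle=\int(u\,\nabla\chi\cdot\nabla\bar v-\bar v\,\nabla\chi\cdot\nabla u)\,dx .
\end{equation}

We use unique continuation for $\Delta+k^2n$ \cite[Section 17.2]{Ho}. By periodicity and the Lipschitz property, the points of $W$ can be joined in $D$ to the line $x_2=H$ by paths of uniformly bounded diameter. Hence a solution of $Pu=0$ outside a bounded set which vanishes for large $x_1$, or for large $x_2$, vanishes outside a bounded set.

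\subsection{The Radiation Condition And The Main Theorem}
Let $\cX$ be the space of \emph{guided waves}, that is, of solutions of $Pw=0$ in $D$ which are finite sums of terms $x_1^re^{i\alpha x_1}\phi(x)$ with $r\in\mathbb N_0$, $\alpha\in\R$ and $\phi$ periodic and in $H^1(Q_\infty)$. We shall see that $\dim\cX<\infty$ and that guided waves decay exponentially in $x_2$. Let $X_\alpha\subset\cX$ be the subspace of $\alpha$-quasi-periodic elements. As in \cite{HK} put
\[
B(\phi,\psi)=-2i\int_{Q_\infty}\partial_1\phi\,\bar\psi\,dx,\qquad\phi,\psi\in X_\alpha .
\]
The set of \emph{exceptional wave numbers} is
\[
\cZ=\{k>0:\ B\text{ is degenerate on }X_\alpha\text{ for some }\alpha\}.
\]

Call $u$ \emph{tempered} if its $H^1$ norm over $|x|<R$ grows at most polynomially in $R$. If $u$ is a tempered solution outside a bounded set and $w\in\cX$, define
\[
q_\pm(u,w)=-i\int_D\chi'(x_1)\,(\partial_1u\,\bar w-u\,\partial_1\bar w)\,dx .
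\]
Here $\chi$ is smooth and rises from $0$ to $1$ on an interval far to the right for $q_+$, and far to the left for $q_-$. By \eqref{comm} the value does not depend on $\chi$. On $\cX$ the two forms agree and define a hermitian form $q$, whose radical we denote by $\rad q$. Averaging over translates of $\chi$ shows that $q=B/2\pi$ on $X_\alpha$ and that distinct spaces $X_\alpha$ are $q$-orthogonal.

\begin{definition}
A pair $(\cX_+,\cX_-)$ of subspaces of $\cX$ is \emph{admissible} if each is the $q$-orthogonal complement of the other and $\pm q(w,w)\ge0$ for $w\in\cX_\pm$.
\end{definition}

Admissible pairs exist: split $\cX/\rad q$ into a positive and a negative part. For this choice $\cX_+\cap\cX_-=\rad q$.

Let $\hat u(\xi,x_2)$ be the unitary Fourier transform in $x_1$, and $\hat u(\xi)=\hat u(\xi,H)$. For $\Im z\ge0$ let $\beta(\xi,z)=\sqrt{z-\xi^2}$, taken in the closed first quadrant, and $\beta(\xi)=\beta(\xi,k^2)$.

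\begin{definition}\label{d-rc}
Fix an admissible pair. A tempered solution $u$ outside a bounded set is \emph{outgoing} if
\begin{itemize}
\item[(R1)] $\hat u$ is integrable in a neighborhood of $[-k,k]$, and for $x_2\geq H$ we have $\hat u(\xi,x_2)=e^{i\beta(\xi)(x_2-H)}\hat u(\xi)$;
\item[(R2)] $q_+(u,w)=0$ for all $w\in\cX_-$, and $q_-(u,w)=0$ for all $w\in\cX_+$.
\end{itemize}
\end{definition}

Condition (R2) says that no guided wave enters from either end. Theorem \ref{t-form} relates this definition to that of \cite{HK}. Define the finite-dimensional space
\[
\cK=\{v:\ \tilde Pv=0\text{, and }v=w\text{ outside a bounded set for some }w\in\cX_+\cap\cX_-\}.
\]
Its elements are guided waves without energy flux which the defect does not scatter.

\begin{theorem}\label{main}
Let $k>0$, under either boundary condition.
\begin{itemize}
\item[(a)] If $u\in L^2(\tilde D)$ and $\tilde Pu=0$, then $u=0$.
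\item[(b)] For every admissible pair, the outgoing solutions of $\tilde Pu=0$ are exactly the elements of $\cK$. The equation $\tilde Pu=f$ has an outgoing solution if and only if $\langle f,v\rangle=0$ for all $v\in\cK$. If $\cK=\{0\}$, the solution depends continuously in $H^1_{loc}$ on sources with fixed support.
\item[(c)] The set $\cZ$ has no accumulation point in $(0,\infty)$. If $k\notin\cZ$, then $\cK=\{0\}$ for every admissible pair and every local perturbation.
\item[(d)] There is an admissible pair $(\cX^0_+,\cX^0_-)$, independent of the perturbation, with the following property. Let $u_\zeta\in H^1(\tilde D)$ solve $(\tilde P-\zeta\tilde n)u_\zeta=f$, and let $\zeta\to0$ in a sector $|\Re\zeta|\le C_0\Im\zeta$. If $\cK=\{0\}$, then $u_\zeta$ converges in $H^1_{loc}$ to the outgoing solution. If $\langle f,v\rangle\neq0$ for some $v\in\cK$, then the $H^1$ norm of $u_\zeta$ over some bounded set tends to infinity. Moreover, $\cX^0_+\cap\cX_-^0\ne\{0\}$ if and only if $k\in\cZ$.
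\end{itemize}
\end{theorem}

\subsection{The Quasi-Periodic Problems}
Let $V$ be the space of $2\pi$-periodic test functions on $W$, with the norm of $H^1(Q)$. The Floquet--Bloch transform
\[
Fu(\alpha,x)=\sum_{m\in\Z}u(x_1+2\pi m,x_2)\,e^{-i\alpha(x_1+2\pi m)}
\]
identifies tempered functions on $W$ with $V$-valued distributions $U$ in $\alpha$ satisfying $U(\alpha+1)=e^{-ix_1}U(\alpha)$. Rapid decay in $x_1$ corresponds to smoothness in $\alpha$. For a source $g$, the formula $\langle Fg(\alpha),Y\rangle=\langle g,e^{i\alpha x_1}Y\rangle$, $\alpha\in\R$, defines an entire $V^*$-valued function. We have $\langle g,u\rangle=\pair{Fg,Fu}$, where $\pair{\cdot,\cdot}$ is the duality integrated over one period in $\alpha$.

Put $E_\ell U=(2\pi)^{-1/2}\int_0^{2\pi}U(x_1,H)e^{-i\ell x_1}dx_1$, so that $E_\ell Fu(\alpha)=\hat u(\alpha+\ell)$. The channel $\ell$ is \emph{open} at $\alpha$ if $|\alpha+\ell|<k$. The \emph{cut-off values} are the points of $\pm k+\Z$. Define $A(\alpha,z):V\to V^*$ by
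\begin{align*}
\langle A(\alpha,z)U,Y\rangle={}&\int_Q\bigl[(\partial_1+i\alpha)U\,(\partial_1-i\alpha)\bar Y+\partial_2U\,\partial_2\bar Y-znU\bar Y\bigr]dx\\
&-i\sum_\ell\beta(\alpha+\ell,z)\,E_\ell U\,\overline{E_\ell Y},
\end{align*}
and write $A=A(\alpha)=A(\alpha,k^2)$. By G\aa rding's inequality $A(\alpha)$ is Fredholm of index zero. It is holomorphic in $\alpha$ between cut-off values, and holomorphic in $|\alpha-\alpha_0|^{1/2}$ on each side of a cut-off value $\alpha_0$. Furthermore
\begin{equation}\label{im}
-\Im\langle A(\alpha)U,U\rangle=\sum_{\ell\text{ open}}\beta(\alpha+\ell)\,|E_\ell U|^2 .
\end{equation}
We recall that the kernel of a holomorphic family of Fredholm operators on a connected set has constant dimension off a discrete subset \cite[Section XI.8]{GGK}. We call this the generic dimension.

\begin{lemma}\label{l-cont}
Let $G=Fg$ for a source $g$. Suppose that for almost every $\alpha$, all solutions $(U,\tau)\in V\times\C$ of $A(\alpha)U=\tau G(\alpha)$ satisfy $E_\ell U=0$ for all open $\ell$. Then for almost every $\alpha$ they satisfy $E_\ell U=0$ for all $\ell$.
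\end{lemma}

\pf Let $I$ be an interval between consecutive cut-off values and $J$ a finite set of channels. Denote by $d_J(I)$ the generic dimension, for $\alpha\in I$, of the space of solutions with $E_\ell U=0$ for $\ell\in J$. If $J_I$ is the set of channels open on $I$, the hypothesis gives $d_{J\cup J_I}(I)=d_J(I)$.

We claim that $d_J(I)$ does not depend on $I$. Let $\alpha_0$ be the right end of $I$ and $I'$ the next interval. For small $t>0$, let $A_t$ be $A(\alpha_0-t^2)$ with the terms $\ell\in J_I$ omitted. The remaining coefficients $-i\beta$ are holomorphic in $\alpha$ near $\alpha_0$, unless $\alpha_0+\ell=-k$, in which case $-i\beta=t\sqrt{2k+t^2}$. Hence
\[
\Phi(t)(U,\tau)=\bigl(A_tU-\tau G(\alpha_0-t^2),\ (E_\ell U)_{\ell\in J\cup J_I}\bigr)
\]
is a holomorphic Fredholm family near $t=0$. Taking $t>0$ shows that its generic kernel dimension is $d_J(I)$.

Now take $t=-i\sigma$ with small $\sigma>0$. Then $\alpha_0-t^2=\alpha_0+\sigma^2\in I'$, and the singular coefficient becomes $-i\sigma\sqrt{2k-\sigma^2}=-i\beta(-k+\sigma^2)$. Thus $A_t$ and $A(\alpha_0+\sigma^2)$ differ only in the terms $\ell\in J_I$, which vanish on $\ker\Phi(t)$. Therefore $d_J(I)\le d_J(I')$. The same argument with $\alpha=\alpha_0+t^2$ gives the reverse inequality, and the claim follows.

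Every channel $\ell$ is open on some interval, so $d_{J\cup\{\ell\}}=d_J$. By induction $d_J=d_\emptyset$ for all finite $J$, which proves the lemma. \qed

\begin{corollary}\label{c-S}
There is a $1$-periodic set $S\subset\R$, finite modulo $1$ and containing the cut-off values, such that $A(\alpha)$ is invertible for $\alpha\notin S$.
\end{corollary}

\pf By \eqref{im}, Lemma \ref{l-cont} applies with $G=0$. For almost every $\alpha$, a null vector of $A(\alpha)$ therefore extends by zero to a solution in $D$, and vanishes by unique continuation. By holomorphy in $\alpha$ or in $|\alpha-\alpha_0|^{1/2}$, the points of non-invertibility cannot accumulate. \qed

\medskip
Let $\cU$ be the space of distributions $U$ as above such that $E_\ell U$ is integrable near every $\alpha$ with $|\alpha+\ell|\le k$, and $AU$ is smooth. The first condition gives a meaning to $AU$. For $U\in\cU$ we write $\hat u(\alpha+\ell)=E_\ell U(\alpha)$. By Green's formula in $W$, the tempered solutions of $Pu=g$ satisfying (R1) correspond exactly to the $U\in\cU$ with $AU=Fg$. Moreover,
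\begin{equation}\label{ker}
F\cX=\{U\in\cU:\ AU=0\}.
\end{equation}
Indeed, such a $U$ is supported in $S$, so it is a finite combination of derivatives of Dirac measures. Integrability forces $\hat u=0$ near $[-k,k]$, so $u$ is a guided wave and decays exponentially in $x_2$. Conversely, let $w\in\cX$. For real $\beta$ the equation $y''+\beta^2y=0$ has no nonzero solution in $L^2(H,\infty)$. Applying this to the highest power of $x_1$ shows that the Fourier components of $w$ with $|\xi|\le k$ vanish for $x_2\ge H$. The others decay, so (R1) holds.

\subsection{Absence Of Bound States}

\begin{theorem}\label{t-rel}
Let $u$ be a tempered solution outside a compact subset of $\{|x_2|<H\}$. If $u$ satisfies {\rm(R1)} and $\hat u=0$ almost everywhere on $(-k,k)$, then $u$ coincides with a guided wave outside a bounded set.
\end{theorem}

\pf After multiplying by a cut-off function we may assume $Pu=g$ in $D$ for a source $g$. Off $S$ we have $U=Fu=A^{-1}Fg$, and the open coefficients of $U$ vanish. By Lemma \ref{l-cont}, all $E_\ell U$ are supported in $S$.

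The distribution $U$ has finite order. Hence there is a nonzero polynomial $\Pi$, with zeros only among the $e^{2\pi i\alpha}$, $\alpha\in S$, such that $\Pi(e^{2\pi i\alpha})E_\ell U=0$ for all $\ell$. Let $\mathsf T$ be translation by $2\pi$ in $x_1$. By (R1), $\Pi(\mathsf T)u=0$ for $x_2\ge H$. By unique continuation, $\Pi(\mathsf T)u=0$ outside a bounded set.

Thus $u$ satisfies a linear recurrence for large $x_1$. Continuing it by this recurrence gives a solution $w$ of $Pw=0$ in $D$ which is a finite sum of terms $x_1^re^{i\alpha x_1}\phi$ with $\phi$ periodic. Since $u-w=0$ for large $x_1$, we have $u=w$ outside a bounded set and for $x_2\geq H$. So $w$ satisfies (R1), and $w\in\cX$ by \eqref{ker}. \qed

\medskip\noindent
\textbf{Proof of Theorem \ref{main}(a).} By Caccioppoli's inequality $u\in H^1(\tilde D)$. For almost every $\xi$, the function $\hat u(\xi,\cdot)$ is a square-integrable solution of $y''+\beta(\xi)^2y=0$ on $(H-1,\infty)$. It therefore vanishes if $|\xi|<k$ and decays if $|\xi|>k$. By Theorem \ref{t-rel}, $u$ equals a guided wave outside a bounded set. A nonzero guided wave is not square integrable, so $u=0$ by unique continuation. \qed

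\section{Construction of outgoing solutions in the periodic domain}\label{s-per}

\subsection{A Normal Form}\label{ss-nf}
Fix $\alpha_0\in\R$ and write $\alpha=\alpha_0+s$, $z=k^2+\zeta$, with $s$ and $\zeta$ small. Let $\cL=\{\ell:|\alpha_0+\ell|\le k\}$ and $\beta_\ell=\beta(\alpha+\ell,z)$. Then
\[
A(\alpha,z)=\cM(s,\zeta)-i\sum_{\ell\in\cL}\beta_\ell E_\ell^*E_\ell ,
\]
where $\cM$ is holomorphic, hermitian for real $(s,\zeta)$, and $-\partial_\zeta\cM(0,0)$ is strictly positive on nonzero vectors.

Restrict the form $\cM(0,0)$ to $\bigcap_{\ell\in\cL}\ker E_\ell$, and let $V'$ be the orthogonal complement there of its null space. Then $V'$ has finite codimension in $V$, and $\cM(s,\zeta)$ is invertible as a form on $V'$. Denote the solution operator by $\Xi(s,\zeta):V^*\to V'$. Correct a basis of a complement of $V'$ by elements of $V'$ to obtain holomorphic vectors $v_j(s,\zeta)$ such that $\cM v_j$ annihilates $V'$. For real $s$, the equation $A(\alpha,z)U=G$ is equivalent to
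\begin{equation}\label{red}
U=\sum_jc_jv_j+\Xi G,\qquad Tc=\gamma,\qquad T=M(s,\zeta)-iE^*\beta E .
\end{equation}
Here $\gamma_j=\langle G,v_j(s,\bar\zeta)\rangle$, $M_{jm}=\langle\cM v_m,v_j(s,\bar\zeta)\rangle$, $E_{\ell j}=E_\ell v_j$ and $\beta=\operatorname{diag}(\beta_\ell)_{\ell\in\cL}$. The matrix $E$ does not depend on $\zeta$. The matrix $M(s):=M(s,0)$ is hermitian, and
\begin{equation}\label{mass}
M(s,\zeta)=M(s)-\zeta\bigl(\mu+O(|s|+|\zeta|)\bigr)
\end{equation}
with $\mu$ positive definite. All this remains true if the $v_j$ are transformed by an invertible matrix holomorphic in $s$. We call any system so obtained a \emph{basis}.

Put $\nu_\ell=0$ if $|\alpha_0+\ell|<k$ and $\nu_\ell=1/2$ if $|\alpha_0+\ell|=k$. Let $\zeta$ lie in a sector $|\Re\zeta|\le C_0\Im\zeta$, possibly $\zeta=0$, and put $\eps=|\zeta|$. Then $|\beta_\ell|$ is comparable to $(|s|+\eps)^{\nu_\ell}$. Numbers $p_j\in\{0,\frac12,1,\dots\}$ are \emph{weights} for a basis if
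\begin{equation}\label{wt}
M_{jm}(s)=O\bigl(|s|^{(p_j+p_m)/2}\bigr),\qquad E_{\ell j}(s)=O\bigl(|s|^{(p_j-\nu_\ell)/2}\bigr).
\end{equation}
A \emph{leading block} of a matrix is the principal submatrix with indices $\{j:p_j\le p\}$, for some $p$. The whole matrix is one of them.

\begin{lemma}\label{l-nf}
There are a basis and weights with the following properties.
\begin{itemize}
\item[(i)] Let $\Lambda=\operatorname{diag}(\Lambda_j)$, where $\Lambda_j=\max\{|s|^{p_j/2},\eps^{\min(p_j,1)/2}\}$. For small $(s,\zeta)\ne0$, the matrix $\Lambda^{-1}T\Lambda^{-1}$ and the inverses of its leading blocks are uniformly bounded, and $|\beta_\ell|^{1/2}|E_{\ell j}|\lesssim\Lambda_j$.
\item[(ii)] $\mu$ is the identity. If $p_j$ is an odd integer, there is a real $\lambda_j\ne0$ such that for all $m$
\[
M_{jm}(s)=\lambda_j\delta_{jm}s^{p_j}+O\bigl(|s|^{(p_j+p_m)/2+1/4}\bigr).
\]
\end{itemize}
\end{lemma}

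\pf \emph{Step 1: choice of the weights.} Zero weights satisfy \eqref{wt}. Any weights give $\det T(s,0)=O(|s|^{\sum p_j})$. For $s>0$ this determinant is a convergent power series in $s^{1/2}$. It is nonzero by Corollary \ref{c-S}, and its order does not depend on the basis. So only finitely many weight vectors occur. Choose a basis and weights for which the increasingly ordered weight vector is lexicographically largest.

\emph{Step 2: the limit matrices.} Let $s\to0$ from one fixed side, and put
\[
M^\sharp_{jm}=\lim|s|^{-(p_j+p_m)/2}M_{jm}(s),\qquad E^\sharp_{\ell j}=\lim|s|^{-(p_j-\nu_\ell)/2}E_{\ell j}(s).
\]
Let $\omega$ be diagonal with nonzero entries in the closed first quadrant, positive when $\nu_\ell=0$. We claim that every leading block of $M^\sharp-iE^{\sharp*}\omega E^\sharp$ is invertible.

Restrict the matrices to $I=\{j:p_j\le p\}$, and let $a$ be a null vector. By analyticity, $M^\sharp_{jm}=0$ unless $p_j+p_m\in2\Z$, and $E^\sharp_{\ell j}=0$ unless $p_j-\nu_\ell\in2\Z$. Split $a=a^0+a^{1/2}+a^1+a^{3/2}$ according to the class of $p_j$ modulo $2$. The equation becomes
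\begin{gather*}
M^\sharp a^0=iE^{\sharp*}\omega E^\sharp a^0,\qquad M^\sharp a^1=0,\\
M^\sharp a^{1/2}=0,\qquad M^\sharp a^{3/2}=iE^{\sharp*}\omega E^\sharp a^{1/2}.
\end{gather*}
Pair the first equation with $a^0$ and take imaginary parts to get $E^\sharp a^0=0$. Pair the last with $a^{1/2}$ and use the third to get $\sum_\ell\omega_\ell|(E^\sharp a^{1/2})_\ell|^2=0$, hence $E^\sharp a^{1/2}=0$. So each of the four parts is annihilated by both $M^\sharp$ and $E^\sharp$. If $a\neq0$, we may therefore assume that $a$ lies in a single class.

Let $p'=p_{j_0}$ be the largest weight with $a_{j_0}\ne0$. Replace $v_{j_0}$ by
\[
v=\sum_ja_j(\pm s)^{(p'-p_j)/2}v_j,
\]
where $\pm s=|s|$ on the chosen side. The exponents that occur are nonnegative integers, so this gives a basis. By construction,
\begin{gather*}
\langle\cM v,v_m\rangle=o(|s|^{(p'+p_m)/2})\quad(m\in I),\qquad\langle\cM v,v\rangle=o(|s|^{p'}),\\
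E_\ell v=o(|s|^{(p'-\nu_\ell)/2}).
\end{gather*}
Orders of vanishing are integers, so these exponents improve by at least $1/4$, $1/2$ and $1/4$, respectively. For $m\notin I$, the order of $\langle\cM v,v_m\rangle$ is an integer which is at least $p'+1/4$, hence at least $p'+1/2$. Thus \eqref{wt} holds if we give the weight $p'+1/2$ to $v$ and to all $v_m$ with $m\notin I$, and keep the other weights. The weights below $p'$ are unchanged and one weight $p'$ has disappeared. This contradicts maximality and proves the claim.

\emph{Step 3: proof of} (i). The upper bounds follow from \eqref{mass} and \eqref{wt}; when $\eps>|s|$, use that $E_{\ell j}=O(|s|)$ for $p_j\ge1$. Suppose that the inverse of a leading block is unbounded. Then there are a sequence $(s,\zeta)\to0$, with $s$ on one side, and unit vectors converging to some $a$, whose images under the block tend to zero. Since
\[
-\Im\langle Tc,c\rangle\gtrsim\eps|c|^2,
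\]
we have $\eps^{1/2}/\Lambda_j\to0$ whenever $a_j\ne0$. Let $p$ be the largest weight with $a_j\neq0$. Then $\eps^{1/2}/\Lambda_j\to0$ on $I=\{j:p_j\le p\}$, so the term containing $\mu$ disappears from the block $I$ in the limit.

Along a subsequence this block converges to the block $I$ of $M^\sharp-iE^{\sharp*}\omega E^\sharp$, with $\omega_\ell=\lim\beta_\ell/\max(|s|,\eps)^{\nu_\ell}$. If $p\ge1$, this holds because $\eps=o(|s|^p)$. If $p\le1/2$, it holds because only $M(0)$ and $E(0)$ contribute. The limit annihilates $a$, contrary to Step 2.

\emph{Step 4: proof of} (ii). Apply the Gram--Schmidt process for $\mu$ in order of decreasing weight. Then consider the indices of odd weight. By Step 2, the leading blocks of $M^\sharp$ on these indices are invertible. We may therefore subtract from each such $v_m$ multiples of $s^{(p_m-p_j)/2}v_j$, with $p_j<p_m$ odd, so that different odd weights decouple in $M^\sharp$. This does not change $v_m(0,0)$. Finally diagonalize each odd block by a constant unitary matrix. All these operations preserve \eqref{wt} with the same weights, so (i) persists. \qed

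\medskip
We fix such a basis at each $\alpha_0\in S$ modulo $1$, and set
\[
N_j=\lfloor(p_j+1)/2\rfloor .
\]
This is the least integer exceeding $(p_j-1)/2$, and $N_j\ge p_j/2-1/4$. By \eqref{wt}, the $j$th columns of $M(s)$ and $E(s)$ are divisible by $s^{N_j}$. Until Section \ref{s-lap} we take $\zeta=0$ unless stated otherwise, so that $\Lambda_j=|s|^{p_j/2}$.

\subsection{Guided Waves And An Energy Formula}
By \eqref{ker}, every guided wave is a sum over $\alpha_0\in S$ modulo $1$ of waves given in $W$ by
\[
w=2\pi i\,\Res_{s=0}\,e^{i(\alpha_0+s)x_1}C(s).
\]
Here $C$ is a $V$-valued polynomial in $1/s$ without constant term, $E_\ell C=0$ for $\ell\in\cL$, and $\cM C$ is holomorphic. Equivalently, $C$ is the principal part of $\sum c_jv_j$, where $c$ is a polynomial in $1/s$ without constant term such that $Mc$ and $Ec$ are holomorphic. Then $Tc$ is bounded, so Lemma \ref{l-nf} bounds the order of the pole by $\max p_j$. Hence $\dim\cX<\infty$.

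For $0\le r<N_j$, let $w_{jr}$ be the guided wave with $c_j=s^{-r-1}$ and all other components zero. These waves are linearly independent, and $\pair{G,Fw_{jr}}$ is a nonzero multiple of $\gamma_j^{(r)}(0)$.

Let $\theta(s)$ be a real cut-off function with small support, equal to $1$ near $0$. Put
\[
W^\pm_w=\pm\theta(s)\,C(s\mp i0),
\]
extended to all $\alpha$ by quasi-periodicity and to all $w\in\cX$ by linearity. Then $W_w^\pm\in\cU$, its open coefficients vanish, and $W_w^++W_w^-=Fw$. For $U,U'\in\cU$ define
\[
[U,U']=\pair{AU,U'}-\overline{\pair{AU',U}} .
\]

\begin{lemma}\label{l-flux}
If $u$ is a tempered solution of $Pu=g$ satisfying {\rm(R1)}, then
\begin{equation}\label{flux}
[Fu,W^\pm_w]=\mp i\,q_\pm(u,w),\qquad w\in\cX .
\end{equation}
Use this formula to define $q_\pm(U,w)$ for all $U\in\cU$. Then
\begin{gather}
\pair{AU,Fw}=-i\bigl(q_+(U,w)-q_-(U,w)\bigr),\label{jump}\\
q_\pm(W^\pm_{w'},w)=q(w',w),\qquad q_\mp(W^\pm_{w'},w)=0 .\label{WW}
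\end{gather}
Waves belonging to different $\alpha_0$ are $q$-orthogonal. For waves $w',w$ belonging to the same $\alpha_0$, with vectors $c',c$,
\begin{equation}\label{res}
q(w',w)=2\pi\,\Res_{s=0}\langle M(s)c'(s),c(\bar s)\rangle .
\end{equation}
\end{lemma}

\pf Let $w^+$ be the function with transform $W^+_w$, extended to $D$ by the formula in (R1). Only channels outside $\cL$ occur, so $w^+$ decays exponentially in $x_2$. By the residue theorem, $w^+-\chi w$ decays rapidly in $H^1$, where $\chi$ is the function in the definition of $q_+$. The functional $Pw^+$ has transform $AW^+_w$.

The expression $\langle g,y\rangle-\overline{\langle Py,u\rangle}$ vanishes for rapidly decaying $y$. It therefore takes the same value at $y=w^+$ and $y=\chi w$. The first value is $[Fu,W_w^+]$, and by \eqref{comm} the second is $-iq_+(u,w)$. The other sign is treated in the same way. Adding the two formulas gives \eqref{jump}.

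Let $h(s)=\langle\cM(s)C'(s),C(\bar s)\rangle$. Both terms in $[W^+_{w'},W^-_w]$ equal $-\int\theta^2h(s-i0)\,ds$, so this bracket vanishes. Together with $W^+_{w'}+W^-_{w'}=Fw'$ this gives \eqref{WW}. Finally
\[
iq(w',w)=\overline{\pair{AW_w^+,Fw'}}=\int\theta\,\bigl(h(s-i0)-h(s+i0)\bigr)ds=2\pi i\,\Res h .
\]
Adding holomorphic vectors to $C$ and $C'$ does not change the residue, and \eqref{res} follows. For different $\alpha_0$ the supports are disjoint. \qed

\medskip
We write $G\perp\cX$ if $\pair{G,Fw}=0$ for all $w\in\cX$.

\begin{lemma}\label{l-perp}
For smooth $G\perp\cX$ there is $U\in\cU$ with $AU=G$, depending linearly and continuously on $G$. If $U,U'\in\cU$ satisfy $AU\perp\cX$ and $AU'\perp\cX$, then
\begin{equation}\label{rad}
[U,U']=-2i\int_{-k}^k\beta\,\hat u\,\overline{\hat u'}\,d\xi .
\end{equation}
\end{lemma}

\pf Off $S$ put $U=A^{-1}G$. Near $\alpha_0\in S$, orthogonality to the $w_{jr}$ gives $\gamma_j=O(|s|^{N_j})$. Hence $\Lambda^{-1}\gamma=O(|s|^{-1/4})$, and Lemma \ref{l-nf} gives
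\begin{equation}\label{quarter}
\Lambda c=O(|s|^{-1/4}),\qquad s^{N_j}c_j=O(|s|^{-1/2}).
\end{equation}
Extend $c_j$ across $s=0$ as the distribution
\begin{equation}\label{div}
\varphi\mapsto\int c_j(s)\Bigl(\varphi(s)-\theta(s)\sum_{r<N_j}\varphi^{(r)}(0)\frac{s^r}{r!}\Bigr)ds .
\end{equation}
Then $s^{N_j}c_j$ is an integrable function, and so are $Mc$ and $Ec$. Thus $Tc=\gamma$ holds in the sense of distributions and $U\in\cU$.

By \eqref{ker}, any other solution in $\cU$ differs from this one by a guided wave, which changes neither side of \eqref{rad}. For the solutions just constructed, $\gamma_j$ is divisible by $s^{N_j}$ and $s^{N_j}c'_j$ is integrable. So $\pair{AU,U'}$ is the absolutely convergent integral of the pointwise duality, and likewise $\pair{AU',U}$. Now \eqref{rad} follows from \eqref{im} by polarization. \qed

\begin{theorem}\label{t-per}
Fix an admissible pair, and let $g$ be a source in $D$.
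\begin{itemize}
\item[(i)] If $u$ is an outgoing solution of $Pu=g$, then $q_\pm(u,\cdot)=q(w_\pm,\cdot)$ for some $w_\pm\in\cX_\pm$, and
\begin{equation}\label{energy}
-\Im\langle g,u\rangle=\int_{-k}^k\beta|\hat u|^2d\xi+\tfrac12q(w_+,w_+)-\tfrac12q(w_-,w_-).
\end{equation}
Each of the three terms on the right is nonnegative.
\item[(ii)] An outgoing solution exists if and only if $g$ annihilates $\cX_+\cap\cX_-$. It is unique up to this space and can be chosen to depend linearly and continuously on $g$.
\end{itemize}
\end{theorem}

\pf (i) Both $\cX_\pm$ contain $\rad q$, so (R2) yields $w_\pm$. Put
\begin{equation}\label{U0}
U_0=Fu-W^+_{w_+}-W^-_{w_-}.
\end{equation}
By \eqref{WW}, $q_\pm(U_0,\cdot)=0$, so $AU_0\perp\cX$ by \eqref{jump}. Using \eqref{flux} and \eqref{WW} we find
\[
2i\Im\langle g,u\rangle=[Fu,Fu]=[U_0,U_0]-iq(w_+,w_+)+iq(w_-,w_-).
\]
The open coefficients of $U_0$ and $Fu$ agree, so \eqref{rad} gives \eqref{energy}.

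(ii) Necessity follows from \eqref{jump}, and the uniqueness statement from \eqref{ker} and (R2). Conversely, let $g$ annihilate $\cX_+\cap\cX_-$. The $q$-orthogonal complement of this space is $\cX_++\cX_-$. So we can choose $w_\pm\in\cX_\pm$ with $\langle g,w\rangle=-iq(w_+-w_-,w)$ for all $w\in\cX$. Then
\[
G_0=Fg-AW^+_{w_+}-AW^-_{w_-}\perp\cX .
\]
Solve $AU_0=G_0$ by Lemma \ref{l-perp}. By \eqref{jump}, $q_+(U_0,\cdot)=q_-(U_0,\cdot)$. If $w\in\rad q$, then $AW^+_w\perp\cX$, and \eqref{rad} gives $q_+(U_0,w)=0$. After subtracting a guided wave from $U_0$ we therefore have $q_\pm(U_0,\cdot)=0$. Now $U_0+W^+_{w_+}+W^-_{w_-}$ is the transform of an outgoing solution. All choices can be made linearly. \qed

\subsection{The Exceptional Wave Numbers}

\begin{lemma}\label{l-exc}
We have $k\notin\cZ$ if and only if all weights are at most $1$. In that case $\cX$ is the sum of the spaces $X_\alpha$, and $q$ is nondegenerate.
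\end{lemma}

\pf The elements of $X_{\alpha_0}$ correspond to $c=a/s$ with $M(0)a=0$ and $E(0)a=0$. The columns with $p_j\ge1$ vanish at $s=0$. So the part $a'$ of $a$ with weights at most $1/2$ satisfies $Ta'=O(|s|)$. Lemma \ref{l-nf}(i), applied to this leading block, gives $|s|^{1/4}|a'|\lesssim|s|^{3/4}$, that is, $a'=0$.

Hence the $w_{j0}$ with $p_j\ge1$ form a basis of $X_{\alpha_0}$. By \eqref{res}, $q$ is diagonal in this basis, with entries $2\pi\lambda_j\neq0$ for $p_j=1$ and $0$ for $p_j>1$. If all weights are at most $1$, all poles are simple. \qed

\medskip\noindent
\textbf{Proof of Theorem \ref{main}(c).} If $k\notin\cZ$, then $q$ is nondegenerate. A vector in $\cX_+\cap\cX_-$ is null for both semidefinite restrictions and orthogonal to both spaces, but this alone does not make it zero when $q$ is indefinite. Accordingly, \emph{for $k\notin\cZ$ admissible pairs are always understood to be definite}, $\pm q(w,w)>0$ on $\cX_\pm\setminus\{0\}$, here and in Theorem \ref{main}. The pairs of \cite{HK}, the pairs with $\cX_+\cap\cX_-=\rad q$, and the pair $(\cX_+^0,\cX_-^0)$ of Section \ref{s-lap} are all of this kind. Then $\cX_+\cap\cX_-=\{0\}$, and $\cK=\{0\}$ by unique continuation.

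Suppose now that $\cZ$ accumulates at $k>0$. Then there are pairs $(\alpha,k')\to(\alpha_0,k)$ with $k'\ne k$, and nonzero evanescent modes $\phi$ at $(\alpha,k')$ with $B(\phi,\phi)=0$. Use the reduction \eqref{red} at $(\alpha_0,k)$, with constant $E$ and real $\zeta=k'^2-k^2$. Along a subsequence, the set $\cL'\subset\cL$ of channels with $|\alpha+\ell|>k'$ is fixed. The coefficients of $\phi$ in $\cL\setminus\cL'$ vanish. So its coordinate vector $c$, normalized by $|c|=1$, satisfies $Lc=0$, where
\[
L=M(s,\zeta)+\sum_{\ell\in\cL'}\kappa_\ell E_\ell^*E_\ell,\qquad\kappa_\ell^2=(\alpha_0+s+\ell)^2-k^2-\zeta,\quad\kappa_\ell>0 .
\]
Differentiation of the form $A$ gives $\langle\partial_sL\,c,c\rangle=B(\phi,\phi)=0$. Indeed, the derivative $(\alpha+\ell)/\kappa_\ell$ of the coefficient of a closed channel is exactly its contribution to $B$ from $x_2>H$.

After clearing denominators, these conditions and $\zeta\ne0$ define a bounded semianalytic set of points $(s,\zeta,\kappa,c)$ near $s=\zeta=0$. Its closure contains a point with $s=\zeta=0$. By the curve selection lemma \cite{Lo}, there is an analytic arc which starts at that point and otherwise lies in the set. Differentiate $\langle Lc,c\rangle=0$ along the arc. Since $L$ is hermitian and $Lc=0$, we get $\dot\zeta\,\langle\partial_\zeta L\,c,c\rangle=0$. But $\partial_\zeta L$ is negative definite. So $\zeta$ vanishes along the arc, a contradiction. \qed

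\medskip
Away from $\cZ$ the radiation condition takes a familiar form. Let $\psi_\pm(x_1)$ be smooth, equal to $1$ near $\pm\infty$ and supported in a far half-line on that side.

\begin{theorem}\label{t-form}
Let $k\notin\cZ$, and let $u$ be a tempered solution of $\tilde Pu=f$ satisfying {\rm(R1)}. There are unique $w_\pm\in\cX$ such that
\[
u=\psi_+w_++\psi_-w_-+u_{rad},\qquad\|u_{rad}\|_{H^1(W\cap\{R<|x_1|<R+1\})}\to0\quad(R\to\infty).
\]
The solution is outgoing if and only if $w_\pm\in\cX_\pm$. If {\rm(H1)} holds, then $u_{rad}$ is in $H^1$ of every horizontal strip, and
\[
\|(\partial_2-i\beta)\hat u_{rad}(\cdot,x_2)\|_{L^2(\R)}\to0\qquad(x_2\to\infty).
\]
\end{theorem}

\pf After a cut-off we may assume $\tilde D=D$ and $\tilde n=n$. Since $q$ is nondegenerate, $q_\pm(u,\cdot)=q(w_\pm,\cdot)$ for unique $w_\pm\in\cX$, and (R2) means $w_\pm\in\cX_\pm$. Define $U_0$ by \eqref{U0}, and let $U_1$ be the function equal to $U_0$ off $S$. By \eqref{quarter} and $p_j\le1$, $U_1$ is integrable, and it solves the same equation as $U_0$. Both dualities in $[U_1,W^\pm_w]$ are integrals of functions, and the integrands cancel. So the guided wave $U_0-U_1$ lies in $\rad q=\{0\}$.

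The Riemann--Lebesgue lemma and the description of $W^\pm_w$ in the proof of Lemma \ref{l-flux} now give the decomposition. It is unique because a nonzero sum of quasi-periodic functions does not tend to zero.

Under (H1), $A$ is invertible at the cut-off values, and $A^{-1}$ has simple poles at the other points of $S$. So the integrable function $U_1$ is bounded. Its inverse transform is then in $H^1$ of every strip and satisfies (R1). It differs from $u_{rad}$ by a function decaying rapidly in $x_1$ and exponentially in $x_2$. \qed

\begin{remark}
The eigenvalue problem for $B$ with respect to any inner products on the $X_\alpha$ defines a definite admissible pair. Under (H1) and (H2), our outgoing solution thus satisfies \cite[Definition 2.5]{HK}. It is the only such solution, by \cite[Theorem 2.16]{HK} and Theorem \ref{main}(a). So the well-posedness theorems of \cite{HK} hold without (H3) and (H4).

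Without (H1), $u_{rad}$ need not be square integrable in $W$. Over a flat Neumann boundary, the Green's function decays only like $|x_1|^{-1/2}$.
\end{remark}

\section{Existence of Solutions of the Perturbed Problem}\label{s-pert}

\noindent\textbf{Proof of Theorem \ref{main}(b).} Fix $\chi\in C_0^\infty(\{|x_2|<H\})$ equal to $1$ near $K$. If $u$ is an outgoing solution of $\tilde Pu=f$, then $(1-\chi)u$ is an outgoing solution in $D$ for a source $g$. Let $\eta$ be a real cut-off function equal to $1$ on a large box. The number $\Im\langle f,u\rangle=\Im a(u,\eta u)$ depends only on $u$ on $\supp\nabla\eta$. Hence \eqref{energy} holds with $f$ in place of $g$.

\emph{Uniqueness.} If $f=0$, then \eqref{energy} gives $\hat u=0$ on $(-k,k)$. By Theorem \ref{t-rel}, $u$ equals some $w\in\cX$ outside a bounded set, and (R2) means $w\in\cX_+\cap\cX_-$. Conversely, the elements of $\cK$ are outgoing.

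\emph{Necessity.} Let $v\in\cK$ equal $w$ outside a bounded set. The number $\langle f,v\rangle=a(u,\eta v)-a(\eta u,v)$ depends only on $u$ and $v$ on $\supp\nabla\eta$. So it equals $\langle g,w\rangle$, which vanishes by Theorem \ref{t-per}.

\emph{Existence.} Choose open boxes $\Omega'\Subset\Omega\Subset\{|x_2|<H\}$ with $\Omega'\supset\supp\chi\cup\supp f$. Let $\chi_0$ be smooth, with $\chi_0=1$ near $K$ and $\chi=1$ near $\supp\chi_0$. For $\tau\ge1$ put
\[
\|v\|_\tau^2=\|\nabla v\|^2_{L^2(\Omega')}+\tau\|v\|^2_{L^2(\Omega)},
\]
where the boxes are intersected with the domain, and let $\|\cdot\|_*$ be the dual norm. We first solve the damped problem
\begin{equation}\label{damp}
(\tilde P-i\tau1_\Omega)u=h,\qquad u\text{ outgoing},\qquad\|h\|_*<\infty .
\end{equation}
It has at most one solution. Indeed, for $h=0$, \eqref{energy} gives $u=0$ in $\Omega$, hence everywhere.

For the unperturbed structure, Theorem \ref{t-per}(ii) turns \eqref{damp} into a system for $u|_\Omega\in L^2$ and a free element of $\cX_+\cap\cX_-$. The system consists of an equation of the form identity plus compact and $\dim(\cX_+\cap\cX_-)$ scalar constraints. It has index zero and is therefore solvable.

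Given $h$ on $\tilde D$, let $u_0$ solve the unperturbed damped problem with source $(1-\chi_0)h$. Let $u_1\in H^1(\tilde D)$ solve $(\tilde P-i\tau)u_1=h$. Then, uniformly in $\tau$,
\[
\|u_0\|_\tau+\|u_1\|_\tau\lesssim\|h\|_* .
\]
For $u_1$ this follows by testing with $u_1$. For $u_0$, \eqref{energy} gives $\tau\|u_0\|^2_{L^2(\Omega)}\lesssim\|h\|_*\|u_0\|_\tau$, and Caccioppoli's inequality bounds the gradient on $\Omega'$. The outgoing function $u=(1-\chi)u_0+\chi u_1$ satisfies
\[
(\tilde P-i\tau1_\Omega)u=h+[P,\chi](u_1-u_0).
\]
By \eqref{comm}, the last term has norm $O(\tau^{-1/2}\|h\|_*)$. For large $\tau$, a Neumann series thus yields a bounded solution operator $R_\tau$ for \eqref{damp}.

The undamped problem is equivalent to $u+i\tau R_\tau1_\Omega u=R_\tau f$. This is an equation of the form identity plus compact for $u|_\Omega\in L^2$, with kernel isomorphic to $\cK$. It is solvable under at most $\dim\cK$ linear conditions on $f$. The $\dim\cK$ necessary conditions found above are independent by unique continuation. Hence they are also sufficient. Continuity follows from the same equation. \qed

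\medskip
We turn to incident waves. Let $u^{ref}$ be any solution of $Pu^{ref}=0$ in $D$, for instance a guided wave or the total field of a plane wave for the periodic structure. The latter exists for every incident angle $\vartheta\in(-\pi/2,\pi/2)$. Indeed, it solves $A(k\sin\vartheta)U=G$ with $G$ a multiple of $E_0^*$, and by \eqref{im} the functional $E_0$ vanishes on the null space of the adjoint.

\begin{theorem}[Plane waves and guided waves]
For every $k>0$ and every $u^{ref}$ there is a solution of $\tilde Pu=0$ such that $u-u^{ref}$ is outgoing. It is unique up to $\cK$.
\end{theorem}

\pf Write $u=(1-\chi)u^{ref}+y$. We need an outgoing $y$ with $\tilde Py=f:=[P,\chi]u^{ref}$. Let $v\in\cK$ equal $w$ outside a bounded set. Changing $\chi$ changes $f$ by $\tilde P$ of a function of bounded support, so it does not change $\langle f,v\rangle$. If $\chi=1$ on a large box, then $\langle f,v\rangle=a(\chi u^{ref},w)=0$. Apply Theorem \ref{main}(b). \qed

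\medskip
A point source at a point near which $\tilde n=1$ reduces to Theorem \ref{main}(b) by cutting off the fundamental solution. So the Green's function exists and is unique whenever $\cK=\{0\}$.

\begin{corollary}[Well-posedness for all wave numbers]\label{c-corner}
Let $n=\tilde n=1$. Suppose that near some point $x_0\in D$ the domain $\tilde D$ is a sector with vertex $x_0$ and angle not in $\pi\mathbb Q$, contained in an unbounded component of $D\cap\tilde D$. Then $\cK=\{0\}$ for every $k>0$ and every admissible pair.
\end{corollary}

\pf Let $v\in\cK$ equal $w$ outside a bounded set. Then $v=w$ in the sector, so $w$ satisfies the boundary condition on both of its sides. Expand $w$ around $x_0$ in terms $J_m(k\rho)(a_me^{im\varphi}+b_me^{-im\varphi})$, $m\ge0$. The boundary conditions hold termwise, and the irrational angle forces $a_m=b_m=0$ for $m\ge1$. By analyticity, $w$ is a multiple of $J_0(k|x-x_0|)$ in $D$. Since $w$ decays exponentially in $x_2$, it vanishes. \qed

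\medskip
In particular, adding one arbitrarily small triangular obstacle with such an angle makes any of these problems well-posed at all wave numbers.

\section{The limiting absorption principle}\label{s-lap}

Taking all $\alpha_0\in S$ modulo $1$ together, define
\begin{align*}
\cN&=\operatorname{span}\{w_{jr}:\ 2r+1<p_j\},\\
\cX_\pm^0&=\cN+\operatorname{span}\{w_{jr}:\ 2r+1=p_j,\ \pm\lambda_j>0\}.
\end{align*}
By Lemma \ref{l-exc}, $\cN=\cX_+^0\cap\cX_-^0$ is nontrivial exactly when $k\in\cZ$. For $k\notin\cZ$, the form $\mu$ on $X_\alpha$ is the inner product $\int_{Q_\infty}n\phi\bar\psi\,dx$. The pair is then the one given by the eigenvalue problem for $B$ in this inner product, as in \cite{KL}.

\begin{lemma}
The pair $(\cX_+^0,\cX_-^0)$ is admissible.
\end{lemma}

\pf Let $\cY=\cX_+^0+\cX_-^0$, the span of all $w_{jr}$. By \eqref{res}, $q(w_{mr'},w_{jr})$ is $2\pi$ times the coefficient of $s^{r+r'+1}$ in $M_{jm}$. By \eqref{wt} and Lemma \ref{l-nf}(ii), it vanishes unless $j=m$ and $2r+1=2r'+1=p_j$, when it equals $2\pi\lambda_j$. It remains to show that a wave $w$ orthogonal to $\cN$ lies in $\cY$.

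Let $c$ be its vector at $\alpha_0$. By \eqref{res}, orthogonality means $(Mc)_j=O(|s|^{(p_j-1)/2})$. Since $Ec$ is bounded, $\Lambda^{-1}Tc=O(|s|^{-1/2})$. Lemma \ref{l-nf} gives $c_j=O(|s|^{-(p_j+1)/2})$. So the pole of $c_j$ has order at most $N_j$, that is, $w\in\cY$. \qed

\begin{lemma}\label{l-lap}
Let $\zeta\to0$ along a sequence in the sector, $\zeta\ne0$, and let $u_\zeta\in H^1(D)$ solve $(P-\zeta n)u_\zeta=g_\zeta$. Let $\Omega\Subset\{|x_2|<H\}$ be a box meeting $D$. Suppose that $g_\zeta\to g$ weakly in the dual of $H^1(D\cap\Omega)$ and that $u_\zeta$ is bounded in $H^1(D\cap\Omega)$. Then a subsequence converges weakly in $H^1_{loc}$ to a solution of $Pu=g$ which is outgoing for $(\cX^0_+,\cX_-^0)$.
\end{lemma}

\pf Off $S$ the transforms $A(\alpha,k^2+\zeta)^{-1}Fg_\zeta$ converge weakly and are locally uniformly bounded. Near $\alpha_0\in S$ we use \eqref{red}, and suppress the dependence of $c$ and $\gamma$ on $\zeta$. All derivatives of $\gamma$ in $s$ are uniformly bounded. Testing the equation with $u_\zeta$ gives $\eps\|u_\zeta\|^2_{L^2(D)}\lesssim1$, and hence
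\begin{equation}\label{L2}
\eps\int|c|^2ds\lesssim1 .
\end{equation}

\emph{Step 1: a pointwise bound.} We show by induction on the weight that $|\gamma_j|/\Lambda_j\lesssim(|s|+\eps)^{-1/2}$. This is clear for $p_j\le1/2$. Let $p\ge1$, assume the bound for all weights below $p$, and put $\delta=\eps^{1/p}\geq\eps$.

For $\delta/2\le s\le\delta$ we have $\Lambda_m=\eps^{1/2}$ whenever $p_m\ge p$. Inverting the leading block of weights below $p$ therefore gives $|\Lambda c|\lesssim\delta^{-1/2}+\eps^{1/2}|c|$. So for $p_j=p$,
\[
|\gamma_j|\lesssim\eps^{1/2}|\Lambda c|\lesssim\delta^{(p-1)/2}+\eps|c| .
\]
By \eqref{L2}, the mean of $|\gamma_j|^2$ over this interval is $O(\delta^{p-1})$. The same holds for the Taylor polynomial of $\gamma_j$ formed by the terms of degree $r<(p-1)/2$. By equivalence of norms on polynomials, its coefficients are $O(\delta^{(p-1)/2-r})$. Consequently, for all small $s$,
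\begin{equation}\label{gam}
|\gamma_j(s)|\lesssim(|s|+\delta)^{(p-1)/2}.
\end{equation}
Since $\Lambda_j$ is comparable to $(|s|+\delta)^{p/2}$, the induction is complete. Lemma \ref{l-nf} now yields
\begin{equation}\label{key}
|\Lambda c|\lesssim(|s|+\eps)^{-1/2}.
\end{equation}

\emph{Step 2: passage to the limit.} By \eqref{key}, $|s^{N_j}c_j|\lesssim|s|^{-3/4}$. So $s^{N_j}c_j$ and $Ec$ converge in $L^1$ by dominated convergence. The function $c_j$ is the sum of the distribution \eqref{div}, which converges, and a combination of derivatives of order less than $N_j$ of the Dirac measure.

Thus, in $W$, $u_\zeta$ is the sum of a weakly convergent sequence, a wave $w_\zeta\in\cY$, and an error $O(\eps\|w_\zeta\|)$ caused by the dependence of the $v_j$ on $\zeta$. The $L^2(D\cap\Omega)$ norm is a norm on $\cY$ by unique continuation. So the bound on $u_\zeta$ shows that $w_\zeta$ is bounded.

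Along a subsequence, $c$ and $Fu_\zeta$ therefore converge as distributions. The limit $U$ lies in $\cU$ and satisfies $AU=Fg$. Convergence above the strip follows from $\hat u_\zeta(\xi,x_2)=e^{i\beta(\xi,z)(x_2-H)}\hat u_\zeta(\xi)$ and interior regularity. For the limit we have
\begin{equation}\label{lim}
s^{N_j}c_j\in L^1,\qquad\gamma_j=O(|s|^{(p_j-1)/2}).
\end{equation}

\emph{Step 3: odd weights.} Let $p_j=2r+1$ and $\delta=\eps^{1/p_j}$. Before passing to the limit, row $j$ of $Tc=\gamma$ reads
\begin{equation}\label{row}
(\lambda_js^{2r+1}-\zeta)\,c_j=\Gamma(s)+O\bigl((|s|+\delta)^{r+1/4}\bigr),
\end{equation}
where $\Gamma$ is the Taylor polynomial of $\gamma_j$ of degree $r$. To see this, we bound the error terms by \eqref{key}:
\begin{itemize}
\item the remainder in Lemma \ref{l-nf}(ii) contributes $O(|s|^{r+3/4}|\Lambda c|)$;
\item the term $E^*\beta Ec$ contributes $O(|s|^{r+1}|\Lambda c|)$;
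\item the remainder in \eqref{mass} contributes $O(\eps^{1/2}(|s|+\eps)|\Lambda c|)$, and $\eps^{1/2}=\delta^{r+1/2}$.
\end{itemize}

Suppose $\pm\lambda_j>0$. Then $\lambda_js^{2r+1}-\zeta$ has $r+1$ roots $s_m$ in the half-plane $\pm\Im s>0$ and $r$ roots in the other. Their moduli, mutual distances and distances from $\R$ are comparable to $\delta$. Write this polynomial as $\lambda_j\rho(s)\sigma(s)$ with $\sigma=\prod(s-s_m)$, so that $\rho\to s^r$. Division of \eqref{row} by $\sigma$ gives
\[
\lambda_j\rho\,c_j=\sum_m\frac{b_m}{s-s_m}+O(|s|^{-3/4}),\qquad b_m=\frac{\Gamma(s_m)}{\sigma'(s_m)} .
\]
By \eqref{gam}, the coefficient of $s^{r'}$ in $\Gamma$ is $O(\delta^{r-r'})$, so the $b_m$ are bounded. Their sum is the coefficient of $s^r$ in $\Gamma$. In the limit we obtain
\begin{equation}\label{odd}
\lambda_js^rc_j-\frac{b}{s\mp i0}\in L^1,\qquad b=\frac{\gamma_j^{(r)}(0)}{r!},\qquad\pm\lambda_j>0 .
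\end{equation}

\emph{Step 4: verification of} (R2). The function $W^\pm_{w_{jr}}$ differs from $\pm\theta\,(s\mp i0)^{-r-1}v_j$ by a smooth function, against which the equation $AU=Fg$ may be tested. So \eqref{flux} becomes
\begin{equation}\label{qY}
iq_\pm(U,w_{jr})=\int\theta\,\bigl[Y-\gamma_j\,(s\pm i0)^{-r-1}\bigr]ds,
\end{equation}
where
\[
Y=\sum_m\frac{M_{jm}}{s^{r+1}}\,c_m-i\sum_{\ell\in\cL}\beta_\ell\,\frac{\overline{E_{\ell j}}}{s^{r+1}}\,(Ec)_\ell .
\]
The quotients are smooth and the second sum is integrable. The bracket in \eqref{qY} vanishes for $s\ne0$. It is therefore zero whenever it is an integrable function.

If $2r+1<p_j$, then $M_{jm}/s^{r+1}$ vanishes to an order greater than $(p_m-1)/2$, hence at least $N_m$. By \eqref{lim} the bracket is integrable. Thus $q_\pm(U,\cdot)=0$ on $\cN$.

If $2r+1=p_j$, Lemma \ref{l-nf}(ii) gives in the same way $Y-\lambda_js^rc_j\in L^1$. By \eqref{lim}, $\gamma_j(s\pm i0)^{-r-1}-b/(s\pm i0)$ is smooth. Now \eqref{odd} shows that $q_-(U,w_{jr})=0$ if $\lambda_j>0$, and $q_+(U,w_{jr})=0$ if $\lambda_j<0$. This is (R2). \qed

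\medskip\noindent
\textbf{Proof of Theorem \ref{main}(d).} We use the contradiction argument of Eidus \cite{E}. Let $\chi$ and $\Omega$ be as in Section \ref{s-pert}. Suppose that $u_\zeta$ is bounded in $H^1(\tilde D\cap\Omega)$ along a sequence. Then Lemma \ref{l-lap} applies to a subsequence of $(1-\chi)u_\zeta$. So a subsequence of $u_\zeta$ converges weakly in $H^1_{loc}$ to an outgoing solution of $\tilde Pu=f$. The convergence is strong by Rellich's compactness theorem and Caccioppoli's inequality.

If $f$ does not annihilate $\cK$, this contradicts part (b), so the norms tend to infinity. Now let $\cK=\{0\}$. If the norms were unbounded, the same argument applied to the normalized functions would give an outgoing solution of $\tilde Pv=0$ of norm one. This is impossible. So the norms are bounded, and by uniqueness the whole family converges. \qed

\begin{corollary}
The Dirichlet and Neumann realizations of $-\tilde n^{-1}\Delta$ in $L^2(\tilde D,\tilde n\,dx)$ have purely absolutely continuous spectrum.
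\end{corollary}

\pf For a function of bounded support, the singular part of its spectral measure is carried by the points where the Borel transform has no finite boundary value. By Theorem \ref{main}(c) and (d), these lie in the countable set $\{k^2:k\in\cZ\}\cup\{0\}$. There are no eigenvalues, by Theorem \ref{main}(a) and because $\tilde D$ has infinite area. \qed

\section{Examples of exceptional wave numbers}\label{s-ex}

For the unperturbed structure $\cK=\cX_+\cap\cX_-$. By Theorem \ref{main}(d), the limiting absorption principle then fails exactly on $\cZ$. The first example shows that this happens in the setting of \cite{HK}.

\begin{example}
Let $D$ be the half-plane $x_2>0$ together with the grooves $|x_1-2\pi m|<1$, $-L<x_2\le0$, $m\in\Z$, where $L>\pi$. Take $n=1$ and the Neumann condition. For $\alpha=1/2$ the essential spectrum of the quasi-periodic Laplacian is $[1/4,\infty)$. The function $\sin(\pi x_2/2L)$ in the groove, extended by zero, has Rayleigh quotient below $1/4$. So $X_{1/2}\neq\{0\}$ for some $k<1/2$.

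Functions odd in $x_1$ vanish at $x_1=0$, and the horizontal sections of the half-cell have length at most $\pi$. Their Rayleigh quotient is therefore at least $1/4$. Hence all elements of $X_{1/2}$ are even, $B$ vanishes on $X_{1/2}$, and $k\in\cZ$.
\end{example}

If $\rad q=\{0\}$, a definite admissible pair still gives unique solvability at an exceptional wave number. In the next example no admissible pair does. It uses a variable index; we do not decide whether the same can happen with $n=1$.

\begin{example}
Let $D=\R\times(0,\infty)$ with the Dirichlet condition. Let $n_0(x_2)$ equal $1$ for $x_2>1$ and a large constant on $(0,1)$, so that $-\phi_0''+\phi_0=k_0^2n_0\phi_0$ has a real ground state $\phi_0\in H^1_0(0,\infty)$ with $k_0<1$. Let $\psi_k$ solve $\psi''+k^2n_0\psi=0$ with $\psi(0)=0$, $\psi'(0)=1$. Put
\[
b=\phi_0\psi_{k_0}1_{(0,1)},\qquad n=n_0+\eta\,b(x_2)\cos x_1 .
\]
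For small $\eta$, the problem on odd periodic functions has a simple eigenvalue $k^2$ with real eigenfunction $\phi$. As $\eta\to0$ we have $k\to k_0$ and $\phi\to\phi_0\sin x_1$.

We claim that for small $\eta\ne0$ there is no nonzero pair $(y,t)$, with $t\in\C$ and $y\in H^1(Q_\infty)$ even, periodic and zero on $\partial D$, such that
\[
\Delta y+k^2ny=t\,\partial_1\phi .
\]
Suppose there are such pairs with $\|y\|_{H^1}+|t|=1$ along a sequence $\eta\to0$. Let $y_0(x_2)$ be the mean of $y$ in $x_1$, and $y_1(x_2)$ its coefficient of $\cos x_1$. Then
\[
y_0''+k^2n_0y_0=-\tfrac12\eta k^2b\,y_1 .
\]
Being square integrable, $y_0$ vanishes for $x_2\ge1$. Hence $y_0\to0$ in $H^1$ and $\int b\,y_1\psi_k\,dx_2=0$. On even functions of mean zero, $\Delta+k_0^2n_0$ is Fredholm with kernel spanned by $\phi_0\cos x_1$. Testing with this function gives $t\to0$. So a subsequence of $y$ converges to a nonzero multiple of $\phi_0\cos x_1$. It follows that $\int_0^1\phi_0^2\psi_{k_0}^2\,dx_2=0$, which is absurd.

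The case $t=0$ of the claim gives $X_0=\C\phi$. The case $t=-2$ excludes guided waves $x_1\phi+y$, and hence, by taking differences of translates, those of higher degree with $\alpha=0$. Since $\phi$ is real, $q(\phi,\phi)=0$, and so $\phi\in\rad q$. For the unperturbed structure and every admissible pair, $\phi$ is therefore an outgoing solution of the homogeneous problem. A source with $\langle f,\phi\rangle\ne0$ has no outgoing solution, and the solutions with absorption diverge.
\end{example}

\end{document}
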